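# Chains of analytic subfields and topological transcendence degrees of infinite extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K/k$ be an extension of complete algebraically closed non-archimedean fields. Temkin attaches to it an independence degree $\mathrm{tr.c}(K/k)$ and a generating degree $\mathrm{Tr.c}(K/k)$. We prove that $\mathrm{Tr.c}$ is monotonic with no finiteness hypothesis, and we bound the chains of intermediate fields. We then show that the two degrees agree whenever $\mathrm{Tr.c}(K/k)\ne\aleph_1$. This answers three questions of Temkin.

We also treat the remaining cardinal $\aleph_1$. In residue characteristic zero, the two degrees always agree under the proper forcing axiom, and they can differ under Jensen's principle $\diamondsuit$.

**Contents.** 1. Radii and the exchange property. 2. Intermediate fields and monotonicity. 3. Comparison of the two degrees. 4. The case of residue characteristic zero. 5. Applications.

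## Introduction

Let $K/k$ be an extension of complete algebraically closed fields with non-archimedean real absolute values. For $S\subset K$, write $k\langle S\rangle$ for the smallest complete algebraically closed subfield containing $k$ and $S$. The set $S$ is *generating* if $k\langle S\rangle=K$. It is *independent* if $s\notin k\langle S\setminus\{s\}\rangle$ for all $s\in S$. Following Temkin [T1, T2], let $\mathrm{Tr.c}(K/k)$ be the least cardinality of a generating set, and $\mathrm{tr.c}(K/k)$ the supremum of the cardinalities of independent sets. Steinitz's theory does not apply here: in positive residue characteristic, an extension with one generator can have proper intermediate fields (see [MR], [KT]).

When $\mathrm{Tr.c}(K/k)$ is finite, the two degrees are equal by [T1, §3.2]. Whether $\mathrm{Tr.c}$ can increase on passing to a subfield was asked in [T1, §2.2], and by Scholze [Sc, Question 21.4] in connection with the dimension of diamonds. For extensions of finite generating degree, Temkin showed in [T2] that it cannot.

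When $\mathrm{Tr.c}(K/k)$ is infinite, the two degrees can differ, by an example of [T1] with $\mathrm{tr.c}(K/k)=1$. Three problems were left open in [T2, Question 4.2.1]:

1. If $\mathrm{Tr.c}(K/k)=\aleph_0$, can a chain of intermediate complete algebraically closed fields have uncountable cofinality?
2. If $\mathrm{tr.c}(K/k)=\aleph_0$, can $\mathrm{Tr.c}(K/k)$ exceed $\aleph_1$?
3. Can one have $\aleph_1\le\mathrm{tr.c}(K/k)<\mathrm{Tr.c}(K/k)$?

In residue characteristic zero, Temkin also relates the two degrees to two dimensions of a Banach space of differentials, and expects these dimensions always to agree [T1, §§4.1–4.2]. We answer the three questions in the negative. We also show that the equality of the two degrees in residue characteristic zero is independent of ZFC, assuming that a supercompact cardinal is consistent.

The first part contains the tool used throughout. It is an exchange property for distances to subfields (1.1.2), which replaces the failing exchange property for membership. It can be viewed as a concrete form of the symmetry of forking in metric valued fields, whose stability is due to Ben Yaacov [BY]. Our proof is a computation with Gauss norms.

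In the second part we deduce that if $K/k$ has $\kappa\ge\aleph_0$ generators, there is no strictly monotone sequence of intermediate fields of length $\kappa^+$. For $\kappa=\aleph_0$, every chain embeds in the real line (2.1.1). Consequently every intermediate complete algebraically closed field $F$ satisfies
$$(*)\qquad \mathrm{Tr.c}(F/k)\le \mathrm{Tr.c}(K/k).$$

The third part compares the two degrees. We prove (3.1.2)
$$(**)\qquad \mathrm{Tr.c}(K/k)\neq\aleph_1\ \Longrightarrow\ \mathrm{tr.c}(K/k)=\mathrm{Tr.c}(K/k).$$
The argument follows the usual extraction of independent sets in stability theory, using Hajnal's free set theorem. In positive residue characteristic, all the exceptions allowed by $(**)$ occur (3.2.1).

The fourth part treats $\aleph_1$ in residue characteristic zero. The equality holds under the proper forcing axiom (4.2.5). Under $\diamondsuit$, we construct a non-separable $K$ whose proper intermediate fields are all separable, and the equality fails (4.3.3). The model for this dichotomy is the work of Shelah [Sh] and Todorčević [To2] on biorthogonal systems in real Banach spaces. Our forcing uses Todorčević's method of models as side conditions [To1].

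The last part describes maximal chains and extends the answers to fields that are not algebraically closed. Novelty is claimed only for infinite degrees.

## Notation and reminders

- A *closed field* is a complete algebraically closed field with a non-archimedean real absolute value, possibly trivial. *Separable* is meant in the topological sense. We write $\mathcal I(K/k)$ for the ordered set of closed fields between $k$ and $K$.

- For a closed subfield $F\subset K$ and $x\in K$, put $r(x,F)=\inf_{a\in F}|x-a|$. If $|x-x'|<r(x,F)$, then $r(x',F)=r(x,F)$.

- The closure $F$ of a directed union of closed subfields $F_i$ is a closed field, and $r(x,F)=\inf_i r(x,F_i)$. In particular, given $x$ and $S$, there is a countable $S_0\subset S$ with $r(x,k\langle S\rangle)=r(x,k\langle S_0\rangle)$.

- For $a\in K$, $\rho>0$ and $Q=\sum q_j(T-a)^j\in K[T]$, put $\|Q\|_{a,\rho}=\max|q_j|\rho^j$. This norm is multiplicative and continuous in $\rho$. It is unchanged if $a$ is replaced by $c$ with $|a-c|\le\rho$.

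We use the following published results.

**(R1)** One has $\mathrm{tr.c}\le\mathrm{Tr.c}$ [T1, §3.2].

**(R2)** If $S$ is independent and $|s-s'|<\frac12r(s,k\langle S\setminus\{s\}\rangle)$ for each $s\in S$, then the $s'$ are distinct and form an independent set [T1, §3.1].

**(R3)** If $k$ is non-trivially valued of positive residue characteristic and $k\langle t\rangle\ne k$, then $k\langle t\rangle$ has a non-surjective isometric $k$-endomorphism ([MR, Théorème 2]; see also the last section of [T1]).

**(R4)** Let $\lambda\ge\aleph_2$ be a cardinal, and let $B_\alpha\subset\lambda\setminus\{\alpha\}$ be countable for each $\alpha<\lambda$. There is $S\subset\lambda$ of cardinality $\lambda$ with $\alpha\notin B_\gamma$ for all $\alpha,\gamma\in S$ [H].

**(R5)** Let $W$ be a finite-dimensional ultrametric normed space over a complete field, and let $\lambda>1$. There is a basis $(e_i)$ with $\max\|a_ie_i\|\le\lambda\|\sum a_ie_i\|$ for all scalars $a_i$ [BGR, §2.6]. Applied to a quotient, this shows that a linear form $f$ on a subspace extends to $W$ with norm at most $\lambda\|f\|$.

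**(R6)** Over a non-trivially valued closed field of residue characteristic zero, every finite étale covering of the closed unit disc is split [Be, §6.3].

## 1. Radii and the exchange property

All fields in this part are contained in a closed field $K$.

### 1.1. Case of one element

**Lemma 1.1.1.** *Let $R\subset K$ be a subring and $E$ the smallest closed subfield containing it. For $x\in K$ and $\rho>0$, one has $r(x,E)\ge\rho$ if and only if $\|Q\|_{x,\rho}=|Q(x)|$ for all $Q\in R[T]$.*

*Proof.* We have $\|T-b\|_{x,\rho}=\max(|x-b|,\rho)$. For $Q\neq0$, the equality therefore holds exactly when every root $b$ of $Q$ satisfies $|x-b|\ge\rho$. The roots of the non-zero elements of $R[T]$ are dense in $E$. ∎

**Proposition 1.1.2 (Exchange).** *Let $F\subset E$ be closed fields, and let $t\in K$ satisfy $r(t,E)=r(t,F)$. Then $r(x,F\langle t\rangle)=r(x,F)$ for all $x\in E$.*

*Proof.* Put $\rho=r(x,F)$ and $\sigma=r(t,F)$. We may assume that both are positive. By 1.1.1, applied to $R=F[t]$, it suffices to prove
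$$\|P(X,t)\|_{x,\rho}\le|P(x,t)|\qquad\text{for all }P\in F[X,T].$$

Let $\sigma'>\sigma$ and choose $c\in F$ with $|t-c|\le\sigma'$. Write $P=\sum_jP_j(X)(T-c)^j$ with $P_j\in F[X]$. By 1.1.1, $\|P_j\|_{x,\rho}=|P_j(x)|$. Hence
$$\|P(X,t)\|_{x,\rho}\le\max_j|P_j(x)|\,\sigma'^{\,j}=\|P(x,T)\|_{c,\sigma'}=\|P(x,T)\|_{t,\sigma'}.$$
As $\sigma'$ decreases to $\sigma$, the right-hand side tends to $\|P(x,T)\|_{t,\sigma}$. Since $P(x,T)\in E[T]$ and $r(t,E)=\sigma$, this limit is $|P(x,t)|$, again by 1.1.1. ∎

**Corollary 1.1.3 (Symmetry).** *Let $E$ and $E'$ be closed fields containing a closed field $F$. If $r(x,E')=r(x,F)$ for all $x\in E$, then $r(x',E)=r(x',F)$ for all $x'\in E'$.*

*Proof.* Let $x\in E$ and $x'\in E'$. Apply 1.1.2 to $F\subset E'$ and $t=x$. This gives $|x'-x|\ge r(x',F\langle x\rangle)=r(x',F)$. ∎

### 1.2. Case of a well-ordered family

Let $(t_i)_{i\in I}$ be a family in $K$ indexed by a well-ordered set, and write $t_{<i}=(t_j)_{j<i}$.

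**Proposition 1.2.1.** *Let $F\subset E$ be closed fields such that $r(t_i,E\langle t_{<i}\rangle)=r(t_i,F\langle t_{<i}\rangle)$ for all $i$. Then*
$$r(x,F\langle t_i:i\in I\rangle)=r(x,F)\qquad\text{for all }x\in E.$$

*Proof.* Adjoin the $t_i$ to $F$ in order. At a successor step the radius of $x$ does not change, by 1.1.2 applied to $F\langle t_{<i}\rangle\subset E\langle t_{<i}\rangle$. At a limit step it is the infimum of the preceding radii. ∎

**Corollary 1.2.2.** *Suppose that the $t_i$ generate $K/k$. For $F\in\mathcal I(K/k)$, put $\rho_i(F)=r(t_i,F\langle t_{<i}\rangle)$. If $F\subsetneq E$, then $\rho_i(E)\le\rho_i(F)$ for all $i$, with strict inequality for at least one $i$.*

*Proof.* The inequalities are clear. If all were equalities, 1.2.1 would give $r(x,F)=r(x,K)=0$ for every $x\in E$. ∎

## 2. Intermediate fields and monotonicity

### 2.1. Chains of intermediate fields

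**Theorem 2.1.1.** *Let $\kappa$ be an infinite cardinal, and suppose that $\mathrm{Tr.c}(K/k)\le\kappa$.*

1. *There is no strictly increasing or strictly decreasing sequence of length $\kappa^+$ in $\mathcal I(K/k)$. In particular, every chain has cofinality at most $\kappa$.*
2. *If $\kappa=\aleph_0$, there is a strictly increasing map $h:\mathcal I(K/k)\to\mathbb R$.*

*Proof.* Choose generators $(t_i)_{i<\kappa}$ and use the notation of 1.2.2. Suppose that $(F_\alpha)_{\alpha<\kappa^+}$ is strictly monotone. For each $\alpha$, choose an index $i$ and a rational number $q$ strictly between $\rho_i(F_\alpha)$ and $\rho_i(F_{\alpha+1})$. For fixed $i$, the function $\alpha\mapsto\rho_i(F_\alpha)$ is monotone, so it crosses $q$ at most once. Thus $\alpha\mapsto(i,q)$ is an injection of $\kappa^+$ into $\kappa\times\mathbb Q$, which is impossible.

For the second assertion, take
$$h(F)=-\sum_{i\ge0}2^{-i}\frac{\rho_i(F)}{1+\rho_i(k)}.\qquad∎$$

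This answers the first question of the introduction.

### 2.2. Monotonicity of the generating degree

The next lemma belongs to the finite theory developed in [T2]. We include a proof by Baire category.

**Lemma 2.2.1.** *If $\mathrm{Tr.c}(K/k)\le\aleph_0$ and $\mathrm{tr.c}(K/k)=n$ is finite, then $\mathrm{Tr.c}(K/k)=n$.*

*Proof.* For trivially valued $K$ this is classical. Otherwise, fix $\pi\in K$ with $0<|\pi|<1$, and generators $x_1,x_2,\dots$ of $K/k$. Put
$$U_{i,m}=\{y\in K^n:\ r(x_i,k\langle y\rangle)<1/m\}.$$
A point lying in all the $U_{i,m}$ generates $K$. By Baire's theorem and (R1), it suffices to show that these sets are open and dense.

By 1.1.1, $y\in U_{i,m}$ if and only if some $P\in k[X,Y_1,\dots,Y_n]$ satisfies $\|P(X,y)\|_{x_i,1/m}>|P(x_i,y)|$. This is an open condition.

For density, let $y\in K^n$ and $E=k\langle y,x_i,\pi\rangle$. A minimal generating subset $S$ of $\{y_1,\dots,y_n,x_i,\pi\}$ is independent, so $|S|\le n$. The algebraic closure $A$ of $k(S)$ is dense in $E$, so we can approximate $y$ by some $y'\in A^n$.

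The field $A$ is non-trivially valued, hence generated by any ball around $0$. By small successive changes of the coordinates within $A$, we can therefore make $y'_j$ transcendental over $k(y'_1,\dots,y'_{j-1})$ whenever $A$ is not algebraic over that field. Since $\mathrm{tr.deg}(A/k)\le n$, the field $A$ is then algebraic over $k(y')$. Thus $x_i\in k\langle y'\rangle$. ∎

**Theorem 2.2.2.** *For every $F\in\mathcal I(K/k)$, one has $\mathrm{Tr.c}(F/k)\le\mathrm{Tr.c}(K/k)$.*

*Proof.* Put $\kappa=\max(\mathrm{Tr.c}(K/k),\aleph_0)$. If $\mathrm{Tr.c}(F/k)>\kappa$, we can choose recursively $x_\alpha\in F\setminus k\langle x_{<\alpha}\rangle$ for all $\alpha<\kappa^+$, contradicting 2.1.1. This proves the theorem when $\mathrm{Tr.c}(K/k)$ is infinite.

In the finite case, which is Temkin's, we have just seen that $F/k$ is countably generated. We conclude by 2.2.1, since $\mathrm{tr.c}(F/k)\le\mathrm{tr.c}(K/k)\le\mathrm{Tr.c}(K/k)$. ∎

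**Corollary 2.2.3.** *If $\mathrm{Tr.c}(K/k)$ is infinite, then $\mathrm{Tr.c}(K/k)=\mathrm{Tr.c}(K/F)+\mathrm{Tr.c}(F/k)$ for every $F\in\mathcal I(K/k)$.*

*Proof.* The inequality $\le$ is clear. Each summand is at most $\mathrm{Tr.c}(K/k)$, the second by 2.2.2. ∎

## 3. Comparison of the two degrees

### 3.1. Case of a generating degree other than $\aleph_1$

**Theorem 3.1.1.** *Suppose that $\lambda=\mathrm{Tr.c}(K/k)\ge\aleph_2$. Then every generating set contains an independent set of cardinality $\lambda$.*

*Proof.* Choose recursively elements $(t_\alpha)_{\alpha<\lambda}$ of the generating set with $t_\alpha\notin K_\alpha:=k\langle t_{<\alpha}\rangle$. For $B\subset\lambda$, write $t_B=(t_\beta)_{\beta\in B}$. Choose countable sets $B_\alpha\subset\alpha$ such that
$$r(t_\alpha,K_\alpha)=r(t_\alpha,k\langle t_{B_\alpha}\rangle).\tag{3.1.1.1}$$
Enlarging them recursively, we may assume that $\beta\in B_\alpha$ implies $B_\beta\subset B_\alpha$. Let $S\subset\lambda$ be given by (R4). We show that $t_S$ is independent.

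Fix $\alpha\in S$. Let $W$ be the set of ordinals greater than $\alpha$ that lie in $\{\gamma\}\cup B_\gamma$ for some $\gamma\in S$. If $\beta\in W$, then $B_\beta\subset B_\gamma$ for such a $\gamma$. Hence $\alpha\notin B_\beta$, and every element of $B_\beta$ greater than $\alpha$ lies in $W\cap\beta$. This gives
$$k\langle t_{B_\beta}\rangle\subset K_\alpha\langle t_{W\cap\beta}\rangle\subset K_{\alpha+1}\langle t_{W\cap\beta}\rangle\subset K_\beta .$$
By (3.1.1.1), $t_\beta$ has the same radius over these four fields. Proposition 1.2.1, applied to $K_\alpha\subset K_{\alpha+1}$ and the family $t_W$, yields
$$r(t_\alpha,K_\alpha\langle t_W\rangle)=r(t_\alpha,K_\alpha)>0.$$
The field $K_\alpha\langle t_W\rangle$ contains $t_\gamma$ for every $\gamma\in S\setminus\{\alpha\}$. ∎

**Corollary 3.1.2.** *Either $\mathrm{tr.c}(K/k)=\mathrm{Tr.c}(K/k)$, or else $\mathrm{Tr.c}(K/k)=\aleph_1$ and $1\le\mathrm{tr.c}(K/k)\le\aleph_0$.*

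*Proof.* Combine (R1), 2.2.1 and 3.1.1, and note that $\mathrm{tr.c}(K/k)=0$ means $K=k$. ∎

This answers the second and third questions.

### 3.2. Case of $\aleph_1$ in positive residue characteristic

**Proposition 3.2.1.** *Let $k$ be a non-trivially valued closed field of positive residue characteristic, and let $1\le n\le\aleph_0$. There is a closed field $K\supset k$ with $\mathrm{tr.c}(K/k)=n$ and $\mathrm{Tr.c}(K/k)=\aleph_1$.*

*Proof.* I) For $n=1$ the example is Temkin's [T1]. Construct a strictly increasing sequence $(F_\alpha)_{\alpha<\omega_1}$ of closed fields with $\mathrm{Tr.c}(F_\alpha/k)=1$. At successor steps, (R3) embeds $F_\alpha$ properly in a copy of itself. At limit steps, take the completion of the union. It has independence degree $1$ by (R2), hence generating degree $1$ by 2.2.1.

Every countable subset of $F=\bigcup F_\alpha$ lies in some $F_\alpha$. Thus $F$ is a closed field with degrees $1$ and $\aleph_1$.

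II) For $m\le\aleph_0$, let $F^{(m)}$ be the completed algebraic closure of $F(s_i:i<m)$ with its Gauss absolute value. By 2.2.3, its generating degree over $k$ is $\aleph_1$.

By 1.1.1, each $s_i$ has radius $1$ over $F\langle s_j:j\ne i\rangle$, and also over $k$. By 1.2.1, the $s_i$ together with any element of $F\setminus k$ form an independent set. So $\mathrm{tr.c}(F^{(m)}/k)\ge m+1$.

If $m$ is finite, every finite subset of $F^{(m)}$ lies in some $F_\alpha\langle s_i:i<m\rangle$, and (R1) gives equality. If $m=\aleph_0$, an uncountable independent set could be moved by (R2) into the dense subfield $\bigcup_{j<\aleph_0}F^{(j)}$. Some $F^{(j)}$ would then contain an infinite independent set, which is impossible. ∎

## 4. The case of residue characteristic zero

### 4.1. Bounded derivations

In 4.1 and 4.2, $k$ has residue characteristic zero and $\mathrm{Tr.c}(K/k)\ge\aleph_1$.

**Notation 4.1.1.** Choose $(t_\xi)_{\xi<\omega_1}$ in $K$ with $r_\xi:=r(t_\xi,k\langle t_{<\xi}\rangle)>0$. Let $F_\delta$ be the algebraic closure of $k(t_{<\delta})$ in $K$, without completion, and put $F=\bigcup_\delta F_\delta$. Fix a spherically complete extension $L$ of $K$ with value group $\mathbb R_{>0}$. A derivation $D$ from a subfield of $K$ to $L$ is called *contracting* if $|Da|\le|a|$ for all $a$.

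**Lemma 4.1.2.** *For each $\delta<\omega_1$, there is a contracting derivation $D:F\to L$ which vanishes on $F_\delta$ and satisfies $|Dt_\delta|=r_\delta$.*

*Proof.* We extend the zero derivation of $F_\delta$ by transfinite recursion. Note that the non-zero elements $a$ with $|Da|\le|a|$ form a multiplicative group.

1) Suppose that $D$ is contracting on $F_\xi$. The closed balls of $L$ with centre $Da$ and radius $|t_\xi-a|$, for $a\in F_\xi$, meet pairwise. Choose $Dt_\xi$ in their intersection. For $\xi=\delta$, we can choose it of absolute value $r_\delta$. The group $F_\xi(t_\xi)^\times$ is generated by $F_\xi^\times$ and the $t_\xi-a$, so the extension is contracting.

2) A contracting derivation of a field $E$ extends uniquely to the algebraic closure. We check that the extension is contracting.

By formal étaleness, it maps the valuation ring of the strict henselization into that of $L$. Every non-zero element of the strict henselization is a unit times an element of $E$, so $D$ is contracting there.

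Now let $E$ be strictly henselian. As the residue characteristic is zero, its finite extensions are towers of extensions $E(z)$ with $z^\ell\in E$, $\ell$ prime and $|z|\notin|E^\times|$. For such a step, $|Dz|\le|z|$ because $|\ell|=1$. Moreover $|\sum_{i<\ell}a_iz^i|=\max|a_iz^i|$ for $a_i\in E$. Hence $D$ is contracting on $E(z)$. ∎

**4.1.3.** The $K$-vector space $V=\Omega_{F/k}\otimes_FK$ has basis $v_\xi=dt_\xi$. For $A\subset\omega_1$, let $V_A$ be the span of the $v_\xi$ with $\xi\in A$. An ordinal is identified with the set of its predecessors. Put $\|v\|=\sup_D|D(v)|$, where $D$ runs over the contracting $k$-derivations $F\to L$, viewed as $K$-linear maps $V\to L$. Then
$$\|da\|\le|a|\quad(a\in F),\qquad \operatorname{dist}(v_\delta,V_\delta)\ge r_\delta,\tag{4.1.3.1}$$
the second inequality by 4.1.2. In particular $\|\cdot\|$ is a norm, and each $V_\delta$ is closed in $V$.

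Let $x\in F$ and $S\subset F$. If $a$ is algebraic over $k(S)$, then $da$ lies in the span of $dS$. Therefore
$$r(x,k\langle S\rangle)\ge\operatorname{dist}(dx,\operatorname{span}dS).\tag{4.1.3.2}$$
Finite-dimensional subspaces are closed, so every finite set of the $t_\xi$ is independent. Hence $\mathrm{tr.c}(K/k)\ge\aleph_0$.

**Definition 4.1.4.** Let $\lambda>1$. A finite set $A\subset\omega_1$ is *$\lambda$-good at $\delta$* if
$$\operatorname{dist}(w,V_{A\cap\delta})\le\lambda\operatorname{dist}(w,V_\delta)\qquad\text{for all }w\in V_A.$$
This property persists when finitely many ordinals below $\delta$ are added to $A$.

**Lemma 4.1.5.** *Let $\lambda>1$.*

1. *Given $\delta_1<\dots<\delta_n$, any finite set becomes $\lambda$-good at every $\delta_j$ after adding finitely many ordinals below $\delta_n$.*
2. *Let $A$ be $\lambda$-good at $\delta$, and let $B$ be finite with $A\cap\delta\subset B\subset\delta$. Linear forms $f$ on $V_A$ and $g$ on $V_B$ which agree on $V_{A\cap\delta}$ glue to a form on $V_{A\cup B}$ of norm at most $\lambda\max(\|f\|,\|g\|)$.*
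3. *In the situation of (2), if $B$ is $\lambda$-good at some $\delta'\le\delta$, then $A\cup B$ is $\lambda^2$-good at $\delta'$.*

*Proof.* (1) Treating the $\delta_j$ in decreasing order, we reduce to a single $\delta$. On $V_{A\setminus\delta}$, the norm $\nu=\operatorname{dist}(\cdot,V_\delta)$ is the infimum of the norms $\nu_B=\operatorname{dist}(\cdot,V_B)$, for $B\subset\delta$ finite. Choose a basis $(e_i)$ as in (R5) for $\nu$ and $\lambda^{1/2}$. Then choose $B\supset A\cap\delta$ with $\nu_B(e_i)\le\lambda^{1/2}\nu(e_i)$ for all $i$. We get $\nu_B\le\lambda\nu$, so $A\cup B$ is $\lambda$-good at $\delta$.

(2) Write a non-zero $w\in V_{A\cup B}$ as $u+u'$ with $u\in V_A$ and $u'\in V_B$. Then $\operatorname{dist}(u,V_{A\cap\delta})\le\lambda\|w\|$. Given $s>\lambda\|w\|$, we can move an element of $V_{A\cap\delta}$ from $u$ to $u'$ so that $\|u\|\le s$. Then also $\|u'\|\le s$, which gives the bound.

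(3) Let $w\in V_{A\cup B}$ and $s>\lambda\operatorname{dist}(w,V_{\delta'})$. Since $A\cup B$ is $\lambda$-good at $\delta$, there is $w'\in V_B$ with $\|w-w'\|\le s$. Then $\operatorname{dist}(w',V_{\delta'})\le s$, so $\operatorname{dist}(w',V_{B\cap\delta'})\le\lambda s$. The last bound therefore holds for $w$ too. ∎

### 4.2. Equality under the proper forcing axiom

We recall the following from [J, Chapter 31]. A poset $\mathbb P$ is *proper* if the following holds for every large regular $\chi$ and every countable $M\prec H(\chi)$ containing $\mathbb P$ and some fixed parameters. Each $p\in\mathbb P\cap M$ has an extension $p^+$ such that, for every dense $\mathcal D\in M$, every extension of $p^+$ is compatible with an element of $\mathcal D\cap M$. The axiom PFA asserts that, given $\aleph_1$ dense subsets of a proper poset, some filter meets them all. By a theorem of Baumgartner, PFA is consistent if a supercompact cardinal is.

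**Definition 4.2.1.** Fix a large regular cardinal $\theta$. A *model* is a countable $N\prec H(\theta)$ containing the data of 4.1.1 and 4.1.3. Put $\delta_N=N\cap\omega_1$.

A *string* is a finite sequence $p=((N_1,x_1),\dots,(N_n,x_n))$, where the $N_j$ are models, $x_j\in F$, and $(N_j,x_j)\in N_{j+1}$. Its *levels* are the ordinals $\delta_j=\delta_{N_j}$. A *support* of $p$ is a finite $A\subset\omega_1$ such that $V_A$ contains every $dx_j$. A linear form $f$ on $V_A$ is *$i$-admissible* if:

- $f(dx_i)=1$, and $f(dx_j)=0$ for $j\ne i$;
- $f$ vanishes on $V_{A\cap\delta_i}$;
- for every $j$ and every $\xi\in A\cap\delta_j$, the scalar $f(v_\xi)$ belongs to $N_j$.

The string $p$ is a *condition* if there is a rational $c\in[1,2)$ with the following property: for every support $A$ and every $i$, some $i$-admissible form $f$ on $V_A$ satisfies $\|f\|\,\|dx_i\|\le c$. Let $\mathbb P$ be the set of conditions. One condition extends another if it contains all the pairs of the other.

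**Lemma 4.2.2.** *Let $p$ be a string of length $n$, let $\lambda>1$ be rational, and let $A$ be a support which is $\lambda$-good at all levels of $p$. Suppose that for each $i$ there is an $i$-admissible form $f$ on $V_A$ with $\lambda^{2n+1}\|f\|\,\|dx_i\|<2$. Then $p$ is a condition.*

*Proof.* Admissibility is preserved by restriction to a smaller support. It therefore suffices to extend $f$ admissibly to $V_B$, for any finite $B\supset A$, with norm at most $\lambda^{2n+1}\|f\|$.

Put $\delta_{n+1}=\omega_1$. We construct compatible forms $g_j$ on $V_{B\cap\delta_j}$, for $i\le j\le n+1$, which agree with $f$ and satisfy $g_j\in N_j$ when $j\le n$. Start with $g_i=0$.

By 4.1.5(2), $g_j$ glues with the restriction of $f$ to $V_{A\cap\delta_{j+1}}$. By (R5), the result extends to $V_{B\cap\delta_{j+1}}$. Each of these two operations multiplies the bound on the norm by $\lambda$. If $j<n$, the glued form belongs to $N_{j+1}$, and by elementarity we may choose its extension in $N_{j+1}$. The form $g_{n+1}$ is the required one. ∎

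**Lemma 4.2.3.** *If a condition $p$ belongs to a model $N$, there is $x\in F$ such that $p$ followed by $(N,x)$ is a condition.*

*Proof.* Let $n$ be the length of $p$, let $c$ be as in 4.2.1, and put $\delta=\delta_N$. Choose rationals $\lambda,\mu>1$ with $\lambda^{2n+3}\mu c<2$. Choose $a\in F_\delta$ with $|t_\delta-a|\le\mu r_\delta$, and put $x=t_\delta-a$. By (4.1.3.1),
$$\|dx\|\le\mu\operatorname{dist}(dx,V_\delta).$$
By 4.1.5(1), the new string has a support $A\subset\delta+1$ which is $\lambda$-good at all its levels. We have $V_A=V_{A\cap\delta}\oplus K\,dx$, and both projections have norm at most $\mu$.

For $i\le n$, elementarity provides in $N$ an $i$-admissible form for $p$ on $V_{A\cap\delta}$, of norm at most $c/\|dx_i\|$. Extend it by $0$ on $dx$. For $i=n+1$, take the form equal to $0$ on $V_{A\cap\delta}$ and to $1$ on $dx$. These forms satisfy the hypothesis of 4.2.2. ∎

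**Proposition 4.2.4.** *The poset $\mathbb P$ is proper.*

*Proof.* Let $M\prec H(\chi)$ be countable and contain $\theta$, $\mathbb P$ and our data. Let $p\in\mathbb P\cap M$. Apply 4.2.3 to $N=M\cap H(\theta)$ to obtain $p^+$, and put $\delta=\delta_N$.

Let $\mathcal D\in M$ be dense, and let $r=((N_j,x_j))_{j\le n}$ extend $p^+$. We may assume that $r\in\mathcal D$. Write $N=N_m$. Let $c$ be a constant for $r$ as in 4.2.1, and choose a rational $\lambda>1$ with $\lambda^{8n+3}c<2$. Choose a support $A$ which is $\lambda$-good at all levels of $r$, and $i$-admissible forms $f_i$ on $V_A$ with $\|f_i\|\,\|dx_i\|\le c$.

1) *Reflection.* The first $m-1$ pairs of $r$, the set $A_0=A\cap\delta$, and the restrictions $f_i|V_{A_0}$ all belong to $M$. By elementarity, $M$ contains a condition $q=((N'_j,x'_j))_{j\le n}\in\mathcal D$, a support $A'$ of $q$, and $i$-admissible forms $f'_i$ for $q$ on $V_{A'}$, such that:

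- the first $m-1$ pairs of $q$ are those of $r$;
- $A'$ is $\lambda$-good at all levels of $q$, and $A'\cap\delta_{N'_m}=A_0$;
- $\|f'_i\|\,\|dx'_i\|\le c$ and $f'_i|V_{A_0}=f_i|V_{A_0}$.

2) *Amalgamation.* Let $s$ be $q$ followed by $((N_j,x_j))_{j\ge m}$. Since $q\in N$, this is a string, of length at most $2n$. We have $A_0\subset A'\subset\delta$. By 4.1.4 and 4.1.5(3), the support $A\cup A'$ is $\lambda^2$-good at all levels of $s$.

Using 4.1.5(2), we attach a form on $V_{A\cup A'}$ to each pair of $s$:

- for $x_i$ with $i<m$, glue $f_i$ and $f'_i$;
- for $x'_i$ with $i\ge m$, glue $0$ on $V_A$ and $f'_i$;
- for $x_i$ with $i\ge m$, glue $f_i$ and $0$ on $V_{A'}$.

The last two gluings are legitimate because $f_i$ and $f'_i$ vanish on $V_{A_0}$ for $i\ge m$.

The first two admissibility requirements hold by construction. For the third, below each level of $q$ the set $A\cup A'$ agrees with $A'$. At the remaining levels, the values of $f'_i$ on the $v_\xi$ belong to $N\subset N_j$.

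Gluing multiplies the norm bounds by $\lambda$, and $(\lambda^2)^{4n+1}\lambda c<2$. By 4.2.2, $s$ is a condition. It extends both $r$ and $q\in\mathcal D\cap M$. ∎

**Theorem 4.2.5.** *Assume PFA. Then $\mathrm{tr.c}(K/k)=\mathrm{Tr.c}(K/k)$ for every extension of closed fields of residue characteristic zero.*

*Proof.* By 3.1.2, we may suppose that $\mathrm{Tr.c}(K/k)=\aleph_1$. For each $\alpha<\omega_1$, the conditions having a level above $\alpha$ are dense in $\mathbb P$, by 4.2.3. Choose a filter meeting these dense sets, and let $X\subset F$ be the set of second coordinates of its pairs.

Any finitely many of these pairs occur in a single condition. Hence distinct pairs have distinct second coordinates, and $X$ is uncountable. The admissible forms and (4.1.3.2) give
$$r(x,k\langle X\setminus\{x\}\rangle)\ge\tfrac12\|dx\|>0\qquad(x\in X).$$
Thus $X$ is independent. ∎

### 4.3. A counterexample under $\diamondsuit$

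**Lemma 4.3.1.** *Let $D\subsetneq E$ be non-trivially valued closed fields, and let $a\in E$, $\rho>0$ and $0<\tau<1$. There is $b\in E$ with $|b-a|\le\rho$ and $r(b,D)>\tau\rho$.*

*Proof.* If $r(a,D)>\tau\rho$, take $b=a$. Otherwise, choose $c\in D$ with $|a-c|\le\rho$, and choose $w\in E\setminus D$. After subtracting an element of $D$ from $w$, we have $r(w,D)>\tau^{1/2}|w|$. After multiplying by an element of $D$, we also have $\tau^{1/2}\rho<|w|\le\rho$. Take $b=c+w$. ∎

**Proposition 4.3.2.** *Let $E$ be a separable, non-trivially valued closed field of residue characteristic zero. Let $\mathcal C$ be a countable set of proper, non-trivially valued closed subfields. There is a separable closed field $E'\supsetneq E$ such that*
$$r(z,E)<r(z,D)\qquad\text{for all }D\in\mathcal C\text{ and }z\in E'\setminus D.$$

*Proof.* If $\mathcal C$ is empty, adjoin a Gauss variable. Otherwise, fix a countable dense algebraically closed subfield $E_0\subset E$. Enumerate the pairs $(P,D)$, where $D\in\mathcal C$ and $P\in E_0[Y,Z]$ is irreducible and involves both variables. We construct nested closed discs $B_n=B(a_n,\rho_n)$, with $a_n\in E$ and $\rho_n>1/2$, starting from the unit disc.

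1) Consider the $n$-th pair $(P,D)$. The curve $P=0$ meets $P_YP_Z=0$ in finitely many points. So, outside a finite set of values of $Y$, it is finite étale over the $Y$-line and $P_Y$ does not vanish on it. Choose a disc $B\subset B_n$ avoiding this finite set, with radius $\rho\in|E^\times|$ and $\rho>1/2$.

By (R6), the roots of $P(Y,\cdot)$ are given on $B$ by convergent series $z_1(Y),\dots,z_e(Y)$. Their derivatives have no zeros on $B$. As the residue characteristic is zero, the coefficients $z_{j,m}$ of $z_j$ at the centre satisfy $|z_{j,m}|\rho^{m-1}<|z_{j,1}|$ for $m\ge2$. Hence $z_j$ maps $B$ isomorphically onto a disc and multiplies all distances by $\mu_j=|z_{j,1}|$. This remains true over any complete extension of $E$.

Fix $\tau<1$ with $\tau^e\rho>1/2$. Applying 4.3.1 to the disc $z_1(B)$, we find $b\in B(E)$ with $r(z_1(b),D)>\tau\mu_1\rho$. Replace $B$ by $B(b,\tau\rho)$. Every point $y$ of this disc, in any complete extension, satisfies $|z_1(y)-z_1(b)|<r(z_1(b),D)$. Therefore
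$$r(z_1(y),E)<r(z_1(y),D).$$
Repeat this for $z_2,\dots,z_e$, and call the resulting disc $B_{n+1}$.

2) The norms $\|\cdot\|_{a_n,\rho_n}$ decrease to an absolute value on a polynomial ring $E[y]$. It satisfies $|y-a_n|\le\rho_n$ for all $n$, and $r(y,E)\ge1/2$. Let $E'$ be the completed algebraic closure of $E(y)$. The algebraic closure of $E_0(y)$ is countable and dense in $E'$.

Let $D\in\mathcal C$ and $z\in E'\setminus D$. Choose $z'$ algebraic over $E_0(y)$ with $|z-z'|<r(z,D)$. It suffices to show that $r(z',E)<r(z',D)$. This is clear if $z'\in E$. Otherwise $P(y,z')=0$ for one of our polynomials $P$, and step 1 applies. ∎

We use $\diamondsuit$ in the following equivalent form. There are sets $A_\delta\subset\delta\times\mathbb Q$, for $\delta<\omega_1$, such that for every $A\subset\omega_1\times\mathbb Q$, the equality $A_\delta=A\cap(\delta\times\mathbb Q)$ holds for stationarily many $\delta$. By a theorem of Jensen, $\diamondsuit$ holds in the constructible universe [J, Chapter 13].

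**Theorem 4.3.3.** *Assume $\diamondsuit$. Let $k$ be a separable, non-trivially valued closed field of residue characteristic zero. There is a non-separable closed field $K\supset k$ such that every other element of $\mathcal I(K/k)$ is separable. Moreover,*
$$\mathrm{tr.c}(K/k)=\aleph_0,\qquad\mathrm{Tr.c}(K/k)=\aleph_1.$$

*Proof.* I) *Construction.* We define a strictly increasing sequence $(K_\alpha)_{\alpha<\omega_1}$ of separable closed fields. Start with $K_0=k$, and take the completion of the union at limit steps. At step $\alpha$, choose a dense family $(e_\xi)_{\omega\alpha\le\xi<\omega\alpha+\omega}$ in $K_\alpha$.

Once $K_\delta$ is defined, let $D_\delta$ be the set of $x\in K_\delta$ such that, for every rational $q>0$, there is $(\xi,q)\in A_\delta$ with $|x-e_\xi|<q$. Call $\delta$ *active* if $D_\delta$ is a proper closed subfield of $K_\delta$ containing $k$. We obtain $K_{\alpha+1}$ by applying 4.3.2 to $K_\alpha$ and the fields $D_\delta$ with $\delta\le\alpha$ active.

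Put $K=\bigcup K_\alpha$. Every countable subset of $K$ lies in some $K_\alpha$. Hence $K$ is a non-separable closed field with $\mathrm{Tr.c}(K/k)=\aleph_1$.

II) *If $\delta$ is active and $z\in K\setminus D_\delta$, then $r(z,K_\delta)<r(z,D_\delta)$.*

Put $\rho=r(z,D_\delta)$, and let $\gamma\ge\delta$ be least with $r(z,K_\gamma)<\rho$. Suppose that $\gamma>\delta$. Then $\gamma$ is not a limit, say $\gamma=\beta+1$. Choose $z'\in K_\gamma$ with $|z-z'|<\rho$. We have $r(z',D_\delta)=\rho$, so $r(z',K_\beta)<\rho$ by construction. Thus $r(z,K_\beta)<\rho$, a contradiction.

III) *Every $E\in\mathcal I(K/k)$ other than $K$ is separable.*

For each $\xi$, we have $r(e_\xi,E)=r(e_\xi,E\cap K_\alpha)$ for all large $\alpha$. Hence there is a closed unbounded set of $\delta>0$ such that $\omega\delta=\delta$, $K_\delta\not\subset E$, and $r(e_\xi,E)=r(e_\xi,E\cap K_\delta)$ for all $\xi<\delta$. For these $\delta$, the family $(e_\xi)_{\xi<\delta}$ is dense in $K_\delta$.

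By $\diamondsuit$, choose such a $\delta$ with $A_\delta=\{(\xi,q):\xi<\delta,\ r(e_\xi,E)<q\}$. Then $D_\delta=E\cap K_\delta$, so $\delta$ is active. By density, $r(x,E)=r(x,D_\delta)$ for all $x\in K_\delta$. By symmetry (1.1.3), $r(z,K_\delta)=r(z,D_\delta)$ for all $z\in E$. Step II now forces $E=D_\delta$, which is separable.

IV) Let $S$ be a non-empty independent set and $s\in S$. The field $k\langle S\setminus\{s\}\rangle$ is proper, hence countably generated. By (R1), $S$ is countable. Finally, $\mathrm{tr.c}(K/k)\ge\aleph_0$ by 4.1.3. ∎

## 5. Applications

### 5.1. Maximal chains

In positive residue characteristic and degree one, Temkin [T2] identifies $\mathcal I(K/k)$ with a real interval. The order-theoretic part of this statement extends as follows.

**Proposition 5.1.1.** *Suppose that $k$ is non-trivially valued of positive residue characteristic, and that $1\le\mathrm{Tr.c}(K/k)\le\aleph_0$. Every maximal chain in $\mathcal I(K/k)$ is order-isomorphic to $[0,1]$.*

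*Proof.* The lattice $\mathcal I(K/k)$ is complete. So a maximal chain is complete and has two distinct endpoints. It has no consecutive elements, by (R3). It embeds in $\mathbb R$ by 2.1.1, and therefore has a countable order-dense subset. Cantor's characterization of the real interval applies. ∎

### 5.2. Fields that are not algebraically closed

For any extension $L/l$ of complete non-archimedean fields, the two degrees are defined using subsets of $L$, with closures taken in a completed algebraic closure.

**Proposition 5.2.1.** *Let $L/l$ be such an extension.*

1. *If $\mathrm{Tr.c}(L/l)$ is infinite, then $\mathrm{Tr.c}(L'/l)\le\mathrm{Tr.c}(L/l)$ for every complete intermediate field $L'$.*
2. *If $\mathrm{Tr.c}(L/l)\ge\aleph_2$, then $\mathrm{tr.c}(L/l)=\mathrm{Tr.c}(L/l)$.*

*Proof.* Let $K$ and $k$ be the completed algebraic closures of $L$ and $l$. Each element of $K$ lies in $k\langle S\rangle$ for some countable $S\subset L$. Hence
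$$\mathrm{Tr.c}(K/k)\le\mathrm{Tr.c}(L/l)\le\mathrm{Tr.c}(K/k)+\aleph_0.$$
The first assertion follows from these inequalities, for $L$ and $L'$, and from 2.2.2. The second follows from 3.1.1, applied to the generating set $L$, together with (R1). ∎

## References

[Be] V. Berkovich, *Étale cohomology for non-Archimedean analytic spaces*, Publ. Math. IHÉS 78 (1993), 5–161.

[BGR] S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean analysis*, Springer, 1984.

[BY] I. Ben Yaacov, *Model theoretic properties of metric valued fields*, J. Symb. Logic 79 (2014), 655–675.

[H] A. Hajnal, *Proof of a conjecture of S. Ruziewicz*, Fund. Math. 50 (1961), 123–128.

[J] T. Jech, *Set theory*, third millennium edition, Springer, 2003.

[KT] K. Kedlaya and M. Temkin, *Endomorphisms of power series fields and residue fields of Fargues–Fontaine curves*, Proc. Amer. Math. Soc. 146 (2018), 489–495.

[MR] M. Matignon and M. Reversat, *Sous-corps fermés d'un corps valué*, J. Algebra 90 (1984), 491–515.

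[Sc] P. Scholze, *Étale cohomology of diamonds*, arXiv:1709.07343.

[Sh] S. Shelah, *Uncountable constructions for B.A., e.c. groups and Banach spaces*, Israel J. Math. 51 (1985), 273–297.

[T1] M. Temkin, *Topological transcendence degree*, J. Algebra 568 (2021), 35–60; arXiv:1610.09162.

[T2] M. Temkin, *Small extensions of analytic fields*, arXiv:2503.17749.

[To1] S. Todorčević, *A note on the proper forcing axiom*, Contemp. Math. 31 (1984), 209–218.

[To2] S. Todorčević, *Biorthogonal systems and quotient spaces via Baire category methods*, Math. Ann. 335 (2006), 687–715.
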